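\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hb}{\mathcal{H}_{\beta}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tc}{\mathbf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Composition operators]{Boundedness and compactness of composition operators on Drury-Arveson and Hardy-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33; Secondary 46E22, 32A37, 42B20}

\begin{abstract}
For $\beta>0$, let $\Hb$ be the Hilbert space of functions on the unit ball of $\mathbb{C}^d$ with reproducing kernel $(1-\ip{z}{w})^{-\beta}$. The case $\beta=1$ is the Drury-Arveson space. We characterize the holomorphic self-maps $\varphi$ of the ball for which the composition operator $C_\varphi$ is bounded or compact on $\Hb$, and we find its norm and essential norm up to constant factors. No boundary regularity is assumed. The criterion consists of a test on reproducing kernels and a test of a matrix-valued pull-back measure on Carleson tents. The first test suffices by itself exactly when $\beta\geq d-1$. For the Drury-Arveson space this means $d\leq 2$.
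\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $\mathcal{H}$ be a Hilbert space of functions on a set $X$, with reproducing kernel $K$. A self-map $\varphi$ of $X$ gives rise to the composition operator $C_\varphi f=f\circ\varphi$, and the first problem of the subject is to decide when this operator is bounded or compact. Nordgren \cite{Nordgren} showed that $\|C_\varphi\|\leq M$ precisely when $M^2K(z,w)-K(\varphi(z),\varphi(w))$ is positive semi-definite. This condition involves all finite subsets of $X$, and it can seldom be checked. Le \cite{Le} succeeded in checking it on Segal-Bargmann spaces, extending the finite-dimensional results of Carswell, MacCluer and Schuster \cite{CMS}.

\begin{theorem}[Le]\label{T:Le}
Let $E$ be a Hilbert space and $K(z,w)=\exp\ip{z}{w}$ for $z,w\in E$. Then $C_\varphi$ is bounded if and only if $\varphi(z)=Az+b$ with $\|A\|\leq1$ and $A^*b\in\operatorname{ran}(I-A^*A)^{1/2}$. In that case $\|C_\varphi\|=\sup_z\|K_{\varphi(z)}\|/\|K_z\|$.
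\end{theorem}

Thus single kernel functions decide everything there. As Le points out, no such description is available on the unit ball, where the symbols need not be affine. The ball is the setting of this paper.

Let $d\geq2$, let $\B$ be the unit ball of $\mathbb{C}^d$ and let $\Sp$ be its boundary. For $\beta>0$ we write $\Hb$ for the space with kernel $K_a(z)=(1-\ip{z}{a})^{-\beta}$, and $k_a=K_a/\|K_a\|$. This is a weighted Bergman space for $\beta>d$, the Hardy space for $\beta=d$, and a Hardy-Sobolev space for $\beta<d$. The space $\mathcal{H}_1$ is the Drury-Arveson space \cite{Arveson}, on which the construction in \cite{Le} is modeled. Throughout, $\varphi:\B\to\B$ is holomorphic.

For $\beta\geq d$ the norm of $\Hb$ is an $L^2$ norm. Hence $C_\varphi$ is bounded exactly when a pull-back measure is a Carleson measure (MacCluer \cite{MacCluer}; see also \cite{CM}), and this is equivalent to the \emph{kernel test}
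\begin{equation}\label{E:kernel_test}
\sup_{a\in\B}\|C_\varphi k_a\|<\infty .
\end{equation}
For $\beta<d$ the norm involves derivatives, and much less is known. Symbols that are smooth up to the boundary were studied by Koo and Park \cite{KP}, following Wogen's work \cite{Wogen} on the Hardy space. For general symbols there is the following result from \cite{Jury}.

\begin{theorem}[Jury]
If the kernel $(1-\ip{\varphi(z)}{\varphi(w)})/(1-\ip{z}{w})$ is positive semi-definite, then $C_\varphi$ is bounded on $\Hb$ for every $\beta\geq1$.
\end{theorem}

Jury's condition is not necessary. Apart from Nordgren's criterion, we know of no earlier characterization of the bounded composition operators on the Drury-Arveson space in any dimension $d\geq2$. We give one for all $d$ and $\beta$.

Let $R=\sum z_j\partial_j$, let $v$ be normalized volume on $\B$, and fix an integer $m\geq1$ with $2m>d-\beta$. Put
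\[
d\tau=(1-|z|^2)^{-d-1}dv,\qquad d\sigma=(1-|z|^2)^{2m+\beta}d\tau,\qquad u=R^m\varphi .
\]
We shall see that \eqref{E:kernel_test} implies $|u|\in L^2(\sigma)$. The formula
\[
W(F)=\int_{\varphi^{-1}(F)}uu^*\,d\sigma
\]
then defines a measure on $\B$ whose values are positive semi-definite $d\times d$ matrices. A \emph{tent} of radius $r>0$ is a set $Q(\zeta,r)=\{y\in\B:|1-\ip{y}{\zeta}|<r\}$ with $\zeta\in\Sp$. For a tent $Q$ and $c\in\mathbb{C}^d$, define
\[
h_{Q,c}(w)=\int_Q\frac{\ip{w}{dW(y)c}}{(1-\ip{w}{y})^{\beta+1}},\qquad w\in\B .
\]
For $0<\delta\leq\infty$, let $\kk(\delta)=\sup\{\|C_\varphi k_a\|:1-|a|\leq\delta\}$. Let $\tc(\delta)\in[0,\infty]$ be the least constant in the \emph{tent test}
\begin{equation}\label{E:tent_test}
\|h_{Q,c}\|_{\Hb}^2\leq\tc(\delta)^2\,\ip{W(Q)c}{c},
\end{equation}
where $c\in\mathbb{C}^d$ and $Q$ runs over the tents of radius at most $\delta$. Unless we say otherwise, the constants implied by $\lesssim$ and $\approx$ depend only on $d$, $\beta$ and $m$.

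Our first theorem concerns boundedness and the norm.

\begin{theorem}\label{T:bounded}
The operator $C_\varphi$ is bounded on $\Hb$ if and only if $\kk(\infty)$ and $\tc(\infty)$ are finite. Moreover,
$\|C_\varphi\|\approx\kk(\infty)+\tc(\infty)$.
\end{theorem}

The second concerns compactness and the essential norm.

\begin{theorem}\label{T:compact}
If $C_\varphi$ is bounded on $\Hb$, then
$\|C_\varphi\|_e\approx\lim_{\delta\to0}(\kk(\delta)+\tc(\delta))$.
In particular, $C_\varphi$ is compact if and only if this limit is zero.
\end{theorem}

The third says exactly when kernel functions are enough.

\begin{theorem}\label{T:threshold}
\begin{itemize}
\item[(a)] If $\beta\geq d-1$, then $\|C_\varphi\|\approx\sup_a\|C_\varphi k_a\|$. If this is finite, then $\|C_\varphi\|_e\approx\limsup_{|a|\to1}\|C_\varphi k_a\|$.
\item[(b)] If $\beta<d-1$, there is a map $\varphi$ satisfying \eqref{E:kernel_test} and $\lim_{|a|\to1}\|C_\varphi k_a\|=0$ for which $C_\varphi$ is unbounded on $\Hb$.
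\end{itemize}
\end{theorem}

For example, $C_\varphi$ is bounded on the Drury-Arveson space of two variables if and only if
\[
\sup_{a\in\B}\,(1-|a|^2)\int_{\B}\frac{|\ip{R\varphi}{a}|^2}{|1-\ip{\varphi}{a}|^4}\,dv<\infty,
\]
whereas in three or more variables the tent test cannot be dropped.

Conditions of the type \eqref{E:tent_test} are those which describe scalar Carleson measures for $\Hb$. That problem was solved for $\beta\leq1$ by Arcozzi, Rochberg and Sawyer \cite{ARS} and by Tchoundja \cite{Tchoundja}, and for all $\beta$ by Volberg and Wick \cite{VW}. Their theorems do not apply here, for two reasons. The function $R^m(f\circ\varphi)$ mixes all derivatives of $f$ up to order $m$. Also, $W$ is a degenerate matrix measure whose normal and tangential parts scale differently. Section \ref{S:COs} removes the first difficulty by showing that the kernel test controls every term of the chain rule except $f'(\varphi)R^m\varphi$. Section \ref{S:bounded} treats this term by weighted least squares. Three ideas in that section are borrowed. The reduction to a paraproduct goes back to Coifman and Meyer \cite{CoM}. The use of potentials in place of dyadic lattices is in the spirit of Petermichl, Treil and Wick \cite{PTW}. The argument with a parameter in Proposition \ref{P:main} is adapted from Culiuc and Treil \cite{CT}, who attribute it to Nazarov. For multipliers of the Drury-Arveson space, the failure of a kernel test was discovered by Fang and Xia \cite{FX}.

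\section{Composition operators on $\Hb$}\label{S:COs}

We first collect the facts about $\Hb$ that we need; see \cite{Rudin,Zhu}. We then reduce the study of $C_\varphi$ to that of a first order operator.

\subsection{The space $\Hb$}
Let $\varsigma$ be normalized surface measure on $\Sp$. If $f=\sum f_k$ is the homogeneous expansion of $f$, then
\begin{equation}\label{E:norm}
\|f\|^2\approx\sum_k(k+1)^{d-\beta}\|f_k\|^2_{L^2(\varsigma)}\approx|f(0)|^2+[f]^2,
\end{equation}
where $[f]^2=\int|R^mf|^2d\sigma$.

On the closed ball, $|1-\ip{x}{y}|^{1/2}$ satisfies the triangle inequality, and $|x-y|^2\leq2|1-\ip{x}{y}|$. For $r\leq2$ the cap $\{\xi\in\Sp:|1-\ip{\xi}{\zeta}|<r\}$ has measure comparable to $r^d$. Points $\zeta_i\in\Sp$ are called \emph{$r$-separated} if $|1-\ip{\zeta_i}{\zeta_j}|\geq r$ for $i\neq j$. For such points and $q>d$, the sum $\sum_i(r/(r+|1-\ip{y}{\zeta_i}|))^q$ is bounded in terms of $q$ and $d$.

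Let $\psi_a$ be the involutive automorphism exchanging $0$ and $a$. It preserves $\tau$, and
\begin{equation}\label{E:mobius}
1-\ip{\psi_a(x)}{\psi_a(y)}=\frac{(1-|a|^2)(1-\ip{x}{y})}{(1-\ip{x}{a})(1-\ip{a}{y})}.
\end{equation}
Put $\rho(a,y)=1-|\psi_a(y)|^2$, $B(a)=\{z:|\psi_a(z)|<1/2\}$ and $\Omega_\delta=\{a\in\B:1-|a|\leq\delta\}$. If $a\in\Omega_\delta$, then $B(a)\subset\Omega_{3\delta}$.

Fix an integer $s>d$ with $s\geq(\beta+1)m$, and define
\begin{gather*}
e_a(y)=\frac{1-|a|^2}{1-\ip{y}{a}}=1-\ip{\psi_a(y)}{a},\\
\omega_a=|e_a|^{2s},\qquad A_a=(1-|a|^2)^{-\beta/2}e_a^{\beta+3s}.
\end{gather*}
Note that $\operatorname{Re}e_a>0$, $|e_a|<2$ and $k_a=(1-|a|^2)^{-\beta/2}e_a^\beta$. By \eqref{E:mobius},
\begin{equation}\label{E:cocycle}
\omega_z(a)\,\omega_a(y)=\omega_z(y)\,\omega_{a'}(y'),\qquad a'=\psi_z(a),\quad y'=\psi_z(y).
\end{equation}

The Forelli-Rudin estimates \cite[1.4.10]{Rudin} say that, for $p>d$, the integral $\int(1-|a|^2)^p|1-\ip{y}{a}|^{-q}d\tau(a)$ is bounded in $y$ if $q<p$, and is comparable to $(1-|y|^2)^{p-q}$ if $q>p$. Hence, for each $\varepsilon>0$,
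\begin{equation}\label{E:FR}
\sup_{y\in\B}\int\omega_a(y)\Big(\rho(a,y)^\varepsilon+(1-|a|^2)+\frac{|1-\ip{y}{a}|}{(1-|a|^2)^{1/2}}\Big)d\tau(a)<\infty .
\end{equation}

For $f\in\Hb$ we have
\begin{equation}\label{E:atom}
\ip{f}{A_a}=(1-|a|^2)^{3s+\beta/2}\Big(\prod_{j=0}^{3s-1}\Big(1+\frac{R}{\beta+j}\Big)f\Big)(a).
\end{equation}
Homogeneous expansion and the mean value inequality give
\begin{equation}\label{E:frame}
\int|\ip{f}{A_a}|^2d\tau(a)\approx\|f\|^2,\qquad |\ip{f}{A_a}|^2\lesssim\int_{B(a)}|\ip{f}{A_z}|^2d\tau(z).
\end{equation}
The second estimate holds with the right side of \eqref{E:atom} in place of $\ip{f}{A_a}$ for any holomorphic $f$.

\subsection{Composition operators}
Write
\begin{equation}\label{E:split}
R^m(f\circ\varphi)=Tf+T'f,\qquad Tf=f'(\varphi)u=\sum_iu_i\,(\partial_if)\circ\varphi .
\end{equation}
Both $T$ and $T'$ have the form $Sf=\sum_{|\alpha|\leq m}c_\alpha\,(\partial^\alpha f)\circ\varphi$, with coefficients continuous on $\B$. We regard such an $S$ as an operator from $\Hb$ to $L^2(\sigma)$. Let $n_S(\delta)$ be the least constant such that
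\[
\int_{\Omega_\delta}|\ip{g}{SA_a}|^2d\tau(a)\leq n_S(\delta)^2\|g\|^2
\]
for all $g\in L^2(\sigma)$ with compact support in $\B$.

\begin{lemma}\label{L:dual}
\begin{itemize}
\item[(a)] $\|S\|\approx n_S(1)$. If $S$ is bounded, then $\|S\|_e\lesssim n_S(\delta)$ for every $\delta>0$.
\item[(b)] For each $\varepsilon>0$, with a constant depending on $\varepsilon$,
\[
n_S(\delta)^2\lesssim\sup_{a\in\Omega_\delta}\int\omega_a(\varphi)^{-1}\rho(a,\varphi)^{-\varepsilon}|SA_a|^2d\sigma .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $g$ has compact support, then $f\mapsto\ip{Sf}{g}$ is bounded on $\Hb$, so it is represented by a vector $S^*g$. The first assertion follows from \eqref{E:frame} applied to $S^*g$. If $S$ is bounded, the operator $g\mapsto(\ip{g}{SA_a})_a$ into $L^2(\B\setminus\Omega_\delta,\tau)$ is Hilbert-Schmidt. This gives the second assertion. For (b), apply the Cauchy-Schwarz inequality with the weight $\omega_a(\varphi)\rho(a,\varphi)^\varepsilon$ and integrate in $a$ using \eqref{E:FR}.
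\end{proof}

The next lemma shows that the kernel test takes care of $T'$.

\begin{lemma}\label{L:linearize}
For all $a\in\B$ and $\delta>0$,
\begin{gather}
\int\omega_a(\varphi)|\ip{u}{a}|^2d\sigma\lesssim(1-|a|^2)^{\beta+2}\|C_\varphi k_a\|^2,\label{E:box}\\
n_{T'}(\delta)\lesssim\kk(\delta).\label{E:higher}
\end{gather}
In particular, $\int|u|^2d\sigma\lesssim\kk(\infty)^2$.
\end{lemma}

\begin{proof}
Fix $a$ and put
\begin{gather*}
e=e_a\circ\varphi,\qquad G=e^\beta=(1-|a|^2)^{\beta/2}C_\varphi k_a,\\
X_j=(1-|z|^2)^j|R^jG|,\qquad d\lambda=(1-|z|^2)^\beta d\tau .
\end{gather*}
Since $|G|\leq2^\beta$, we have $X_j\lesssim1$. By \cite[Theorem 2.16]{Zhu}, if $f(0)=0$ and $q>d$, then the integrals of $|f|^p$ and of $(1-|z|^2)^p|Rf|^p$ against $(1-|z|^2)^qd\tau$ are comparable. Iterating, we obtain for $1\leq j\leq m$, $p\geq2$ and $jp>d-\beta$ that
\begin{equation}\label{E:besov}
\int X_j^p\,d\lambda\lesssim\int X_m^p\,d\lambda\lesssim\int X_m^2\,d\lambda\lesssim(1-|a|^2)^\beta\|C_\varphi k_a\|^2 .
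\end{equation}

We also need a pointwise bound. Let $\phi=\psi_a\circ\varphi$. If $|z'-z|\leq(1-|z|)/2$, the Schwarz-Pick lemma gives $\rho(\phi(z),\phi(z'))\geq\rho(z,z')\gtrsim1$. Hence
\[
|\phi(z')-\phi(z)|^2\lesssim1-|\phi(z)|^2=\rho(a,\varphi(z)).
\]
Since $e=1-\ip{\phi}{a}$, Cauchy's estimates yield $(1-|z|^2)^j|R^je|\lesssim\rho(a,\varphi)^{1/2}$. Therefore
\begin{equation}\label{E:pick}
X_j\lesssim|e|^{-m}\rho(a,\varphi)^{1/2},\qquad1\leq j\leq m .
\end{equation}

Let $\Pi$ be the sum of the products $X_{j_1}\cdots X_{j_k}$ with $k\geq2$, $j_i\geq1$ and $j_1+\dots+j_k=m$. By Young's inequality, $\Pi^2\lesssim\sum_{j<m}X_j^{2m/j}$. For each real $\nu$, the chain rule gives
\begin{equation}\label{E:chain}
R^m(G^\nu)=\nu G^{\nu-1}R^mG+O\big(|G|^{\nu-m}\,\Pi\,(1-|z|^2)^{-m}\big).
\end{equation}
Take $\nu=-1/\beta$. Since $R^m(1/e)=-\ip{u}{a}/(1-|a|^2)$, we get
\begin{equation}\label{E:ua}
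\frac{\ip{u}{a}}{1-|a|^2}=\frac{R^mG}{\beta e^{\beta+1}}+O\big(|e|^{-1-\beta m}\,\Pi\,(1-|z|^2)^{-m}\big).
\end{equation}
As $s\geq1+\beta m$, this and \eqref{E:besov} prove \eqref{E:box}. Letting $2a$ run through an orthonormal basis gives the bound for $\int|u|^2d\sigma$.

Direct differentiation shows that
\begin{equation}\label{E:TA}
TA_a=(\beta+3s)(1-|a|^2)^{-\beta/2-1}\ip{u}{a}\,e_a(\varphi)^{\beta+3s+1}.
\end{equation}
Substitute \eqref{E:ua} here, and compare with \eqref{E:chain} for $\nu=1+3s/\beta$. The terms containing $R^mG$ cancel, leaving
\[
(1-|z|^2)^m|T'A_a|\lesssim(1-|a|^2)^{-\beta/2}|e|^{3s-\beta m}\,\Pi .
\]
Choose $\varepsilon\in(0,1)$ so small that $p_j=2m/j-2\varepsilon$ satisfies $p_j\geq2$ and $jp_j>d-\beta$ for every $j<m$. By \eqref{E:pick},
\[
\Pi^2\lesssim|e|^{-2m}\rho(a,\varphi)^\varepsilon\sum_{j<m}X_j^{p_j}.
\]
Since $4s\geq2\beta m+2m$, estimate \eqref{E:besov} now gives
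\[
\int\omega_a(\varphi)^{-1}\rho(a,\varphi)^{-\varepsilon}|T'A_a|^2d\sigma\lesssim\|C_\varphi k_a\|^2 .
\]
Lemma \ref{L:dual}(b) completes the proof.
\end{proof}

Suppose that $|u|\in L^2(\sigma)$ and let $g_{Q,c}=1_{\varphi^{-1}(Q)}\ip{u}{c}$. Then
\begin{equation}\label{E:adjoint}
\|g_{Q,c}\|^2=\ip{W(Q)c}{c},\qquad\ip{g_{Q,c}}{TK_w}=\beta h_{Q,c}(w).
\end{equation}
Thus the tent test asks that $T^*$ be bounded on the functions $g_{Q,c}$. If $h_{Q,c}\in\Hb$, then differentiation in $w$ and \eqref{E:atom} give $\ip{g_{Q,c}}{TA_z}=\beta\ip{h_{Q,c}}{A_z}$.

\section{Boundedness of composition operators on $\Hb$}\label{S:bounded}

\subsection{Weighted least squares}
The weights $\omega_a$ are superharmonic in $a$ with respect to the averaging operator
\[
Pf(a)=c_0\int_{B(a)}\Big(\frac{1-|a|^2}{1-|z|^2}\Big)^sf(z)\,d\tau(z).
\]
To specify $c_0$, consider
\[
\Psi(y)=c_0\int_{B(0)}\frac{(1-|z|^2)^s}{|1-\ip{y}{z}|^{2s}}\,d\tau(z).
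\]
This is a power series in $|y|^2$ with positive coefficients, convergent for $|y|<2$. We choose $c_0$ so that $\Psi=1$ on $\Sp$. Then $1-\Psi(y)\approx1-|y|^2$ on $\B$.

\begin{lemma}\label{L:P}
Let $f\geq0$ be measurable.
\begin{itemize}
\item[(a)] $\Delta(a,y):=\omega_a(y)-P[z\mapsto\omega_z(y)](a)\approx\omega_a(y)\rho(a,y)$.
\item[(b)] $\int Pf\,d\tau=\int f\Psi\,d\tau$.
\item[(c)] $\sum_{j\geq0}P^jf(a)\lesssim f(a)+\int\omega_a(y)f(y)\,d\tau(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $z=\psi_a(z')$ and \eqref{E:mobius} give
\[
P[z\mapsto\omega_z(y)](a)=\omega_a(y)\Psi(\psi_a(y)),
\]
which proves (a). Part (b) follows from Fubini's theorem and the substitution $a=\psi_z(a')$. For (c), note that $\Delta(a,y)\approx1$ when $y\in B(a)$, so $Pf(a)\lesssim\int\Delta(a,y)f(y)\,d\tau(y)$. Apply $\sum_jP^j$ in the variable $a$. The sum $\sum_jP^j\Delta(\cdot,y)(a)$ telescopes and is at most $\omega_a(y)$.
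\end{proof}

Now let $(Y,\mu)$ be a measure space, $\pi:Y\to\B$ a measurable map, and $V$ a finite-dimensional subspace of $L^2(\mu)$. Each weight $\omega_a(\pi)$ is bounded above and away from zero. Let $p_a$ be the orthogonal projection onto $V$ in $L^2(\omega_a(\pi)\mu)$, and define Hermitian forms
\begin{align*}
E_a(g,h)&=\int\omega_a(\pi)(g-p_ag)\overline{(h-p_ah)}\,d\mu,\\
D_a(g,h)&=E_a(g,h)-P[z\mapsto E_z(g,h)](a).
\end{align*}
We abbreviate $E_a(g,g)$ to $E_a(g)$, and likewise for $D_a$. Thus $E_a(g)$ is the minimum of $\int\omega_a(\pi)|g-p|^2d\mu$ over $p\in V$.

\begin{lemma}\label{L:energy}
We have $0\leq D_a\leq E_a$. If $g,h\in L^2(\mu)$ and $g$ vanishes outside the preimage of a compact subset of $\B$, then
\begin{equation}\label{E:energy}
\iint\omega_a(\pi)\rho(a,\pi)|g-p_ag|^2d\mu\,d\tau(a)\lesssim\int D_a(g)\,d\tau(a)\lesssim\|g\|^2,
\end{equation}
and for every $z\in\B$,
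\begin{equation}\label{E:green}
|E_z(g,h)|\lesssim\big(D_z(g)E_z(h)\big)^{1/2}+\int\omega_z(a)\big(D_a(g)E_a(h)\big)^{1/2}d\tau(a).
\end{equation}
The constants do not depend on $Y$, $\mu$, $\pi$ or $V$.
\end{lemma}

\begin{proof}
For any $g$, minimality gives $E_z(g)\leq\int\omega_z(\pi)|g-p_ag|^2d\mu$. Applying $P$ in $z$ and evaluating at $a$, we find
\[
D_a(g)\geq\int\Delta(a,\pi)|g-p_ag|^2d\mu\geq0 .
\]
This proves $0\leq D_a\leq E_a$ and the first inequality in \eqref{E:energy}.

Next, $E_a(g)\leq\int\omega_a(\pi)|g|^2d\mu$, which is $\tau$-integrable in $a$ by the assumption on $g$. By Lemma \ref{L:P}(b) and \eqref{E:FR},
\[
\int D_a(g)\,d\tau(a)=\int(1-\Psi(a))E_a(g)\,d\tau(a)\lesssim\|g\|^2 .
\]

The functions $P^jE(g)$ decrease to an integrable function $F$ with $PF=F$. Then $\int(1-\Psi)F\,d\tau=0$, so $F=PF=0$. Since $P^jE(h)\leq E(h)$, the Cauchy-Schwarz inequality shows that $P^jE(g,h)\to0$ pointwise. Consequently
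\[
E(g,h)=\sum_{j\geq0}P^jD(g,h).
\]
Finally $|D_a(g,h)|^2\leq D_a(g)D_a(h)\leq D_a(g)E_a(h)$, and Lemma \ref{L:P}(c) gives \eqref{E:green}.
\end{proof}

\subsection{Bounded composition operators}
In this subsection we assume $\kk(\infty)<\infty$. Let
\[
V=\{\ip{u}{c}:c\in\mathbb{C}^d\}\subset L^2(\sigma),\qquad\theta_z(p)=\ip{p}{TA_z}\quad\text{for }p\in V .
\]
Then $\dim V\leq d$. We first convert the tent test into a Carleson condition for $\theta$.

\begin{lemma}\label{L:carleson}
Let $N=\kk(16\delta)+\tc(16\delta)$. For all $a\in\B$ and $p\in V$,
\[
\int_{\Omega_\delta}\omega_a(z)|\theta_z(p)|^2d\tau(z)\lesssim N^2\int\omega_a(\varphi)|p|^2d\sigma .
\]
\end{lemma}

\begin{proof}
For a tent $Q=Q(\zeta,r)$, put $b_Q(y)=r/(r+|1-\ip{y}{\zeta}|)$. We claim that
\begin{equation}\label{E:small_tent}
\int_Q|\theta_z(p)|^2d\tau(z)\lesssim N^2\int b_Q(\varphi)^{4s}|p|^2d\sigma\qquad\text{if }r\leq4\delta .
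\end{equation}
Write $p=p_1+p_2$, where $p_1$ is the part of $p$ on $\varphi^{-1}(Q(\zeta,4r))$. By \eqref{E:adjoint}, \eqref{E:frame} and the tent test,
\[
\int|\ip{p_1}{TA_z}|^2d\tau(z)\lesssim N^2\|p_1\|^2 .
\]
If $z\in Q$ and $y\notin Q(\zeta,4r)$, then $|e_z(y)|\lesssim r^{-1}(1-|z|^2)b_Q(y)$. By \eqref{E:TA}, \eqref{E:box} and the Cauchy-Schwarz inequality,
\begin{align*}
|\ip{p_2}{TA_z}|^2&\lesssim N^2\int|e_z(\varphi)|^{4s}|p_2|^2d\sigma\\
&\lesssim N^2r^{-4s}(1-|z|^2)^{4s}\int b_Q(\varphi)^{4s}|p|^2d\sigma .
\end{align*}
Since $\int_Q(1-|z|^2)^{4s}d\tau\lesssim r^{4s}$, the claim follows.

It implies that for tents of every radius,
\begin{equation}\label{E:any_tent}
\int_{Q\cap\Omega_\delta}|\theta_z(p)|^2d\tau(z)\lesssim N^2\int b_Q(\varphi)^{3s}|p|^2d\sigma .
\end{equation}
Indeed, if $r>4\delta$, cover $Q\cap\Omega_\delta$ by tents $Q_i=Q(\zeta_i,4\delta)$ that meet $Q$ and have $\delta$-separated centers. Then $b_{Q_i}\lesssim b_Q$ and $\sum_ib_{Q_i}^s\lesssim1$, so we may sum \eqref{E:small_tent} over $i$.

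Finally, write $a=|a|\zeta$ with $\zeta\in\Sp$, and put $Q^k=Q(\zeta,2^k(1-|a|))$. Then
\[
\omega_a\lesssim\sum_{k\geq0}2^{-2sk}1_{Q^k},\qquad\sum_{k\geq0}2^{-2sk}b_{Q^k}^{3s}\lesssim\omega_a .
\]
The lemma follows by summing \eqref{E:any_tent} over these tents.
\end{proof}

\begin{proposition}\label{P:main}
For every $\delta>0$ we have $n_T(\delta)\lesssim\kk(48\delta)+\tc(48\delta)$.
\end{proposition}

\begin{proof}
Let $N$ be any finite number larger than the right side, and let $g\in L^2(\sigma)$ have compact support. We use Lemma \ref{L:energy} with $(Y,\mu,\pi)=(\B,\sigma,\varphi)$. Put $h_z=TA_z/\omega_z(\varphi)$. Since $g-p_zg$ is orthogonal to $V$ in the weighted space,
\begin{equation}\label{E:two_terms}
\ip{g}{TA_z}=E_z(g,h_z)+\theta_z(p_zg).
\end{equation}
We estimate each term in $L^2(\Omega_\delta,\tau)$.

\emph{The first term.} Fix $z\in\Omega_\delta$. The function $\chi(x)=x^{\beta+3s+1}|x|^{-2s}$ is bounded and Lipschitz on $\{\operatorname{Re}x>0,\ |x|<2\}$. By \eqref{E:TA},
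\[
h_z=q_z\,\chi(e_z(\varphi)),\qquad q_z=(\beta+3s)(1-|z|^2)^{-\beta/2-1}\ip{u}{z}\in V .
\]
By \eqref{E:box}, $\int\omega_z(\varphi)|q_z|^2d\sigma\lesssim N^2$. In particular $E_z(h_z)\lesssim N^2$.

To bound $E_a(h_z)$, compare $h_z$ with $q_z\chi(e_z(a))\in V$. With $y'=\psi_z(y)$ and $a'=\psi_z(a)$, we have
\[
|e_z(y)-e_z(a)|^2\leq|y'-a'|^2\leq2|1-\ip{y'}{a'}| .
\]
Write $y$ for the value of $\varphi$ in the $\sigma$-integral. Using \eqref{E:cocycle}, the invariance of $\tau$, and \eqref{E:FR}, we obtain
\begin{align*}
\int\frac{\omega_z(a)E_a(h_z)}{\rho(z,a)^{1/2}}\,d\tau(a)
&\lesssim\int\omega_z(y)|q_z|^2\int\frac{\omega_{a'}(y')|1-\ip{y'}{a'}|}{(1-|a'|^2)^{1/2}}\,d\tau(a')\,d\sigma\\
&\lesssim N^2 .
\end{align*}
Now \eqref{E:green} and the Cauchy-Schwarz inequality give
\[
|E_z(g,h_z)|^2\lesssim N^2\Big(D_z(g)+\int\omega_z(a)\rho(z,a)^{1/2}D_a(g)\,d\tau(a)\Big).
\]
Integrating in $z$ and using \eqref{E:FR} and \eqref{E:energy}, we conclude that
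\[
\int_{\Omega_\delta}|E_z(g,h_z)|^2d\tau(z)\lesssim N^2\|g\|^2 .
\]

\emph{The second term.} On $V$ consider the quadratic forms
\[
L_a(p)=\int\omega_a(\varphi)|p|^2d\sigma,\qquad M_a(p)=\int_{\Omega_{3\delta}}\omega_a(z)|\theta_z(p)|^2d\tau(z).
\]
By Lemma \ref{L:carleson}, $M_a\leq\Lambda L_a$ for all $a$, with $\Lambda\approx N^2$. For $\eta\geq0$, let $p_a^\eta\in V$ minimize
\[
\int\omega_a(\varphi)|g-p|^2d\sigma+\eta M_a(p).
\]
Thus $p_a^0=p_ag$.

For $\eta>0$ this is another instance of the least squares problem. Take $Y$ to be the disjoint union of $\B$ and $\Omega_{3\delta}$. On the first part use the measure $\sigma$ and the map $\varphi$; on the second use $\eta\tau$ and the identity map. The subspace consists of the pairs $(p,\,z\mapsto\theta_z(p))$ with $p\in V$, and the function to be approximated is $(g,0)$. Keeping only the second part of $Y$ in \eqref{E:energy}, we get
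\[
\eta\int_\B\int_{\Omega_{3\delta}}\omega_a(z)\rho(a,z)|\theta_z(p_a^\eta)|^2d\tau(z)\,d\tau(a)\lesssim\|g\|^2 .
\]
For $a\in\Omega_\delta$ we have $B(a)\subset\Omega_{3\delta}$, and $\omega_a(z)\rho(a,z)\approx1$ on $B(a)$. For fixed $p$, the function $\theta_z(p)$ is $(1-|z|^2)^{3s+\beta/2}$ times a holomorphic function of $z$. The mean value inequality therefore gives
\begin{equation}\label{E:parameter}
\int_{\Omega_\delta}|\theta_a(p_a^\eta)|^2d\tau(a)\lesssim\eta^{-1}\|g\|^2,\qquad\eta>0 .
\end{equation}

It remains to pass to $\eta=0$. Fix $a$ and diagonalize $M_a$ in an $L_a$-orthonormal basis of $V$. The eigenvalues $\lambda_i$ lie in $[0,\Lambda]$, and the $i$th coordinate of $p_a^\eta$ is that of $p_a^0$ divided by $1+\eta\lambda_i$. Hence
\[
\theta_a(p_a^\eta)=\frac{q(\eta)}{\prod_i(1+\eta\lambda_i)}
\]
for a polynomial $q$ of degree less than $d$. The denominator equals $1$ at $\eta=0$, and lies in $[1,3^d]$ for $1/\Lambda\leq\eta\leq2/\Lambda$. All norms on the polynomials of degree less than $d$ are equivalent, so after rescaling,
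\[
|\theta_a(p_a^0)|^2=|q(0)|^2\lesssim\Lambda\int_{1/\Lambda}^{2/\Lambda}|\theta_a(p_a^\eta)|^2d\eta .
\]
Integrating in $a$ and using \eqref{E:parameter}, we find
\[
\int_{\Omega_\delta}|\theta_a(p_ag)|^2d\tau(a)\lesssim\Lambda\|g\|^2 .
\]
In view of \eqref{E:two_terms}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounded}]
Suppose that $\kk(\infty)$ and $\tc(\infty)$ are finite. Lemmas \ref{L:dual} and \ref{L:linearize} give $\|T'\|\lesssim\kk(\infty)$. Proposition \ref{P:main} with $\delta=1$ gives $\|T\|\lesssim\kk(\infty)+\tc(\infty)$. With $a=\varphi(0)$ we also have
\[
|f(a)|\leq\|f\|\,k_a(a)=\|f\|\,(C_\varphi k_a)(0)\leq\kk(\infty)\|f\| .
\]
By \eqref{E:norm} and \eqref{E:split}, $\|C_\varphi\|\lesssim\kk(\infty)+\tc(\infty)$.

Conversely, let $C_\varphi$ be bounded. Then $\kk(\infty)\leq\|C_\varphi\|$, so $\|T'\|\lesssim\|C_\varphi\|$. By \eqref{E:split}, $\|T\|\lesssim\|C_\varphi\|$ as well. Since $\beta h_{Q,c}=T^*g_{Q,c}$ by \eqref{E:adjoint}, it follows that $\tc(\infty)\lesssim\|C_\varphi\|$.
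\end{proof}

\subsection{The case $\beta\geq d-1$}
Here we may take $m=1$. The norm estimate in Theorem \ref{T:threshold}(a) follows from Theorem \ref{T:bounded} and the next proposition. The delicate case is $\beta=d-1$, where we use a maximal estimate for the complex tangential gradient, of the kind studied by Ahern and Bruna \cite{AB}.

\begin{proposition}\label{P:large}
If $\beta\geq d-1$, $m=1$ and $\kk(\infty)<\infty$, then $\tc(\delta)\lesssim\kk(2\delta)$ for $0<\delta\leq\infty$.
\end{proposition}

\begin{proof}
Let $\mu_1$ and $\mu_2$ be the images under $\varphi$ of the measures $|u|^2\sigma$ and $|\ip{u}{\varphi}|^2\sigma$. Let $Q=Q(\zeta,r)$ with $r\leq1/2$. Apply \eqref{E:box} at the points $a=(1-r)\zeta$ and $a=(1-r)\zeta+(r/2)^{1/2}\xi$, where $\xi$ is a unit vector orthogonal to $\zeta$. In both cases $r\leq1-|a|^2\leq2r$, and $\omega_a\gtrsim1$ on $Q$. Hence
\[
\int_{\varphi^{-1}(Q)}\big(|\ip{u}{\zeta}|^2+r|\ip{u}{\xi}|^2\big)d\sigma\lesssim\kk(2r)^2r^{\beta+2}.
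\]
Since $|y-\zeta|^2\leq2r$ on $Q$, this yields
\begin{equation}\label{E:mu}
\mu_1(Q)\lesssim\kk(2r)^2r^{\beta+1},\qquad\mu_2(Q)\lesssim\kk(2r)^2r^{\beta+2}.
\end{equation}
For $r>1/2$ these bounds follow from $\int|u|^2d\sigma\lesssim\kk(\infty)^2$.

Fix a tent $Q_0$ of radius at most $\delta$, and restrict $\mu_1$ and $\mu_2$ to $Q_0$. The restricted measures satisfy \eqref{E:mu} for all tents, with $\kappa=\kk(2\delta)$ in place of $\kk(2r)$. By \eqref{E:adjoint}, it suffices to show that
\[
\int_{\varphi^{-1}(Q_0)}|Tf|^2d\sigma\lesssim\kappa^2\|f\|^2
\]
for polynomials $f$. Put $N_f^2=|\nabla f|^2-|Rf|^2$. Writing $\partial_if=(\partial_if-\bar y_iRf)+\bar y_iRf$, we see that
\[
|Tf|\leq|u|\,N_f(\varphi)+|\ip{u}{\varphi}|\,|(Rf)(\varphi)| .
\]
The mean value inequality on the balls $B(y)$ and \eqref{E:mu} give
\[
\int|Rf|^2d\mu_2\lesssim\kappa^2\int|Rf|^2(1-|y|^2)^{\beta+2}d\tau\lesssim\kappa^2\|f\|^2 .
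\]
It remains to bound $\int N_f^2\,d\mu_1$. We use two identities. The first is that $(1-|y|^2)N_f(y)^2=|\nabla(f\circ\psi_y)(0)|^2$, the square of the invariant gradient. The second is
\begin{equation}\label{E:tangential}
\int_\Sp N_f(r\zeta)^2d\varsigma(\zeta)=\sum_{k\geq1}r^{2k-2}\big((d-1)k+k^2(1-r^2)\big)\|f_k\|_{L^2(\varsigma)}^2 .
\end{equation}
If $\beta>d-1$, the mean value inequality for the invariant gradient, followed by \eqref{E:tangential}, gives
\[
\int N_f^2\,d\mu_1\lesssim\kappa^2\int N_f^2(1-|y|^2)^{\beta+1}d\tau\lesssim\kappa^2\|f\|^2 .
\]

Let $\beta=d-1$. For $F$ holomorphic near $\overline{\B}$,
\[
\int_\Sp(\partial_iF-\bar\zeta_iRF)\,d\varsigma=(1-1/d)\,\partial_iF(0),
\]
so $|\nabla F(0)|\lesssim\int_\Sp N_F\,d\varsigma$. Take $F=f\circ\psi_y$. By the invariance of the gradient,
\[
N_F(\zeta)=N_f(\psi_y(\zeta))\,\frac{(1-|y|^2)^{1/2}}{|1-\ip{\zeta}{y}|}.
\]
The change of variables $\xi=\psi_y(\zeta)$ then gives
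\[
N_f(y)\lesssim\int_\Sp\frac{(1-|y|^2)^{d-1}}{|1-\ip{\xi}{y}|^{2d-1}}\,N_f(\xi)\,d\varsigma(\xi).
\]
Since $2d-1>d$, the admissible maximal function $N_f^*$ is dominated by the nonisotropic Hardy-Littlewood maximal function of $N_f|_\Sp$. The bound $\mu_1(Q(\zeta,r))\lesssim\kappa^2r^d$ implies $\mu_1\{N_f>x\}\lesssim\kappa^2\varsigma\{N_f^*>x\}$ for $x>0$, by the covering argument in the Carleson-H\"ormander theorem \cite[Chapter 5]{Zhu}. Therefore
\[
\int N_f^2\,d\mu_1\lesssim\kappa^2\int_\Sp N_f^2\,d\varsigma\lesssim\kappa^2\|f\|^2,
\]
where the last step is \eqref{E:tangential} with $r=1$.
\end{proof}

\subsection{The case $\beta<d-1$}
We first find a discrete matrix measure which passes the kernel test but does not give a bounded embedding. We then show that composition operators can reproduce such measures. Write $\zeta_0=(1,0,\dots,0)$.

\begin{lemma}\label{L:cantor}
If $\beta<d-1$, there are $w_j\in\B$ and $v_j\in\mathbb{C}^d$, $j\geq1$, such that $\sum_j|k_a'(w_j)v_j|^2$ is bounded in $a$ and tends to $0$ as $|a|\to1$, while
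\[
\sup_{\|f\|\leq1}\sum_j|f'(w_j)v_j|^2=\infty .
\]
\end{lemma}

\begin{proof}
Put $\nu(y)=(\bar y_2,-\bar y_1,0,\dots,0)$, so that $\ip{\nu(y)}{y}=0$, and let $Sf(y)=f'(y)\nu(y)$. For each $n$ we construct a finitely supported probability measure $\mu_n$ with
\begin{equation}\label{E:finite}
\sup_a\int|Sk_a|^2d\mu_n\leq C,\qquad\sup_{\|f\|\leq1}\int|Sf|^2d\mu_n\geq n/C,
\end{equation}
where $C$ is independent of $n$. This suffices: let $w_j$ list the atoms of $\mu=\sum_{l\geq1}2^{-l}\mu_{4^l}$, and put $v_j=\mu(\{w_j\})^{1/2}\nu(w_j)$. The limit as $|a|\to1$ is zero for each $\mu_n$, and hence for $\mu$ by dominated convergence.

Fix a large number $\Lambda$, then a much larger integer $N$, and put $\delta_k=10^{-2}N^{-k/(\beta+1)}$. A cap of size $\delta_k$ contains at least a constant times $\Lambda^{-d}N^{d/(\beta+1)}$ points that are $\Lambda\delta_{k+1}$-separated. Since $\beta+1<d$, this number exceeds $N$. Starting from $Z_0=\{\zeta_0\}$, give each $\zeta\in Z_k$ exactly $N$ such children in the cap of size $\delta_k$ about $\zeta$, and let $Z_{k+1}$ be the set of all children. By the triangle inequality, $Z_k$ is $\Lambda\delta_k$-separated, and all descendants of $\zeta\in Z_k$ lie in the cap of size $4\delta_k$ about $\zeta$. Also $|\nu|^2\geq1/2$ on every $Z_k$.

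Let $\mu_n$ put mass $N^{-n}$ at each point $(1-\delta_n)\xi$, $\xi\in Z_n$. For $k\leq n$, the atoms coming from the descendants of $\zeta\in Z_k$ form the \emph{cluster} of $\zeta$. It has mass $N^{-k}$ and lies in $Q(\zeta,5\delta_k)$.

The set $\{y:|1-\ip{y}{a}|<x\}$ meets a bounded number of clusters of generation $k$ if $x\leq\delta_k$, and contains no atom if $x\leq\delta_n$. Its measure is therefore at most $Cx^{\beta+1}$, with $C$ independent of $n$. Since
\begin{equation}\label{E:nu}
|\ip{\nu(y)}{a}|=|\ip{\nu(y)}{a-y}|\leq(2|1-\ip{y}{a}|)^{1/2},
\end{equation}
we have $|Sk_a(y)|^2\lesssim(1-|a|^2)^\beta|1-\ip{y}{a}|^{-2\beta-1}$. Summing over the dyadic scales $x\geq1-|a|$ gives the first half of \eqref{E:finite}.

For $\zeta\in Z_k$ with $1\leq k\leq n$, put $r=\Lambda^{1/2}\delta_k$ and
\[
z=z_\zeta=(1-r)\zeta+(r/2)^{1/2}\nu(\zeta).
\]
Then $1-|z|^2\approx r$, and
\[
SA_z(y)=(\beta+3s)(1-|z|^2)^{3s+\beta/2}\frac{\ip{\nu(y)}{z}}{(1-\ip{y}{z})^{\beta+3s+1}} .
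\]
For $y$ in the cluster of $\zeta$,
\[
1-\ip{y}{z}=r\big(1+O(\Lambda^{-1/4})\big),\qquad\ip{\nu(y)}{z}=(r/2)^{1/2}\big(|\nu(\zeta)|^2+O(\Lambda^{-1/4})\big).
\]
Thus $\operatorname{Re}SA_z(y)\gtrsim r^{-(\beta+1)/2}$ on this cluster. On the cluster of another point $\zeta'\in Z_k$ we have $|1-\ip{y}{z}|\gtrsim|1-\ip{\zeta'}{\zeta}|$, so by \eqref{E:nu},
\[
|SA_z(y)|\lesssim r^{-(\beta+1)/2}\Big(\frac{r}{|1-\ip{\zeta'}{\zeta}|}\Big)^{3s}.
\]
As $Z_k$ is $\Lambda^{1/2}r$-separated, the last factor has sum $O(\Lambda^{-3s/2})$ over $\zeta'\neq\zeta$. For $\Lambda$ large we conclude that
\[
\Big|\int SA_{z_\zeta}\,d\mu_n\Big|^2\gtrsim N^{-2k}r^{-\beta-1}\geq c_\Lambda N^{-k}.
\]
Let $h\in\Hb$ represent the functional $f\mapsto\int Sf\,d\mu_n$. The balls $B(z_\zeta)$ have bounded overlap, so \eqref{E:frame} gives
\[
\|h\|^2\gtrsim\sum_{k=1}^n\sum_{\zeta\in Z_k}c_\Lambda N^{-k}=c_\Lambda n .
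\]
Since $\mu_n$ is a probability measure, the second half of \eqref{E:finite} follows.
\end{proof}

Call a map \emph{tame} if it is holomorphic near $\overline{\B}$ and maps $\overline{\B}$ into $\B$.

\begin{lemma}\label{L:realize}
Let $\beta<d$, let $\varphi_0$ be tame, and let $w\in\B$, $v\in\mathbb{C}^d$ and $\varepsilon>0$. There is a tame map $\varphi_1$ with $|\varphi_1-\varphi_0|<\varepsilon$ on $\{|z|\leq1-\varepsilon\}$ such that
\[
\Big|[f\circ\varphi_1]^2-[f\circ\varphi_0]^2-|f'(w)v|^2\Big|\leq\varepsilon\qquad\text{whenever }\|f\|\leq1 .
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on the data. They are uniform for $\|f\|\leq1$, since these functions and their derivatives are uniformly bounded on compact subsets of $\B$.

We first arrange that the map takes the value $w$ at $\zeta_0$. Choose $\varrho<1$ larger than $|w|$ and $\sup|\varphi_0|$. The ellipse $\{x\in\mathbb{C}:|x|+|1-x|<1/\varrho\}$ contains $0$ and $1$. Dilating a Riemann map, we obtain a function $\chi$, holomorphic near the closed unit disk and with values in this ellipse, such that $\chi(0)=0$ and $\chi(1)=1$. Fix an integer $n>\beta/2$, and for $0<r<1$ put
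\[
h(z)=\Big(\frac{r}{1-(1-r)z_1}\Big)^n,\qquad\phi=(1-\chi(h))\varphi_0+\chi(h)w .
\]
Then $\phi$ is tame, $\phi(\zeta_0)=w$, and $\phi\to\varphi_0$ locally uniformly as $r\to0$. We have $f\circ\phi-f\circ\varphi_0=h\,\Gamma(z,h)$, where $\Gamma$ does not depend on $r$ and has bounded derivatives on the product of $\overline{\B}$ and the closed disk. Hence
\[
|R^m(f\circ\phi-f\circ\varphi_0)|\lesssim r^n|1-(1-r)z_1|^{-n-m}.
\]
The Forelli-Rudin estimates give $[f\circ\phi-f\circ\varphi_0]^2\lesssim r^\beta$. Fixing a small $r$, we may thus replace $\varphi_0$ by $\phi$.

We now add a small, rapidly oscillating term. By the theorem of Ryll and Wojtaszczyk \cite{RW}, there are $c_d>0$ and homogeneous polynomials $P_k$ of every degree $k$ with $|P_k|\leq1$ on $\overline{\B}$ and $\int_\Sp|P_k|^2d\varsigma\geq c_d$. Let $b=((1+z_1)/2)^l$. Averaging over the unitary group shows that, after a rotation of $P_k$,
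\[
\int|bP_k|^2d\sigma\geq c_d\int|b|^2|z|^{2k}d\sigma .
\]
Choose $\varepsilon_k>0$ so that $\pi_k=\varepsilon_k^2k^{2m}|bP_k|^2\sigma$ is a probability measure. The measure $|z|^{2k}\sigma$ has mass comparable to $k^{d-\beta-2m}$, and after normalization it converges weakly to $\varsigma$. It follows that $\varepsilon_k\approx k^{-(d-\beta)/2}\to0$, and that for $x>0$,
\[
\limsup_{k\to\infty}\pi_k\{|z-\zeta_0|\geq x\}\leq\frac{\int_{|\zeta-\zeta_0|\geq x}|b|^2d\varsigma}{c_d\int_\Sp|b|^2d\varsigma}.
\]
The right side tends to $0$ as $l\to\infty$. Since $\phi(\zeta_0)=w$, we can fix $l$ so that $\int|f'(\phi)v|^2d\pi_k$ is within $\varepsilon/4$ of $|f'(w)v|^2$ for all large $k$.

Put $q=\varepsilon_kbP_k$ and $\varphi_1=\phi+qv$, which is tame for large $k$. We have $|R^jq|\lesssim\varepsilon_kk^j|z|^k$ and
\[
f\circ\varphi_1=f\circ\phi+q\,f'(\phi)v+q^2\,\Gamma_1(z,q),
\]
where $\Gamma_1$ has bounded derivatives. Therefore
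\[
R^m(f\circ\varphi_1)=R^m(f\circ\phi)+k^mq\,f'(\phi)v+O\big((\varepsilon_kk^{m-1}+\varepsilon_k^2k^m)|z|^k\big).
\]
The error has norm $O(1/k+\varepsilon_k)$ in $L^2(\sigma)$. The middle term has squared norm $\int|f'(\phi)v|^2d\pi_k$. Its inner product with the bounded function $R^m(f\circ\phi)$ is at most a constant times
\[
\varepsilon_kk^m\int|z|^kd\sigma\approx k^{(d-\beta)/2-m},
\]
which tends to $0$. Any large $k$ now works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:threshold}(b)]
Take $w_j$ and $v_j$ from Lemma \ref{L:cantor}. Starting with $\varphi_0=0$, obtain $\varphi_j$ from $\varphi_{j-1}$ by Lemma \ref{L:realize}, with data $w_j$, $v_j$ and $\varepsilon_j\leq2^{-j-1}$. The maps converge locally uniformly to a map $\varphi$ with $|\varphi|\leq1$ and $|\varphi(0)|\leq1/2$. Hence $\varphi(\B)\subset\B$. By Fatou's lemma, for each $j\geq0$,
\[
[k_a\circ\varphi]^2\leq[k_a\circ\varphi_j]^2+\sum_{i>j}|k_a'(w_i)v_i|^2+2^{-j}.
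\]
The case $j=0$ gives \eqref{E:kernel_test}. Since $\varphi_j$ is tame, $[k_a\circ\varphi_j]\to0$ as $|a|\to1$. Letting $|a|\to1$ and then $j\to\infty$ shows that $\|C_\varphi k_a\|\to0$.

It remains to choose the $\varepsilon_j$ so that $C_\varphi$ is unbounded. The numbers
\[
L_j=\sup_{\|f\|\leq1}\sum_{i\leq j}|f'(w_i)v_i|^2
\]
tend to infinity. Once $\varphi_j$ is constructed, pick a unit vector $f_j$ with $[f_j\circ\varphi_j]^2>L_j-1$. The seminorm $[\,\cdot\,]$ is lower semicontinuous under locally uniform convergence. We can therefore take all later $\varepsilon_i$ so small that $[f_j\circ\varphi]^2>L_j-1$. Only finitely many such restrictions fall on each $\varepsilon_i$, so the construction can be carried out.
\end{proof}

\section{Compactness of composition operators on $\Hb$}\label{S:compact}

The estimates above were proved on the shells $\Omega_\delta$, so they apply to the essential norm directly.

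\begin{proof}[Proof of Theorem \ref{T:compact}]
Write $\kk(0)$ and $\tc(0)$ for the limits as $\delta\to0$. Evaluation at $\varphi(0)$ has rank one, so \eqref{E:norm} and \eqref{E:split} give $\|C_\varphi\|_e\approx\|T+T'\|_e$. By Lemma \ref{L:dual}(a), estimate \eqref{E:higher} and Proposition \ref{P:main},
\[
\|T'\|_e\lesssim\kk(0),\qquad\|T\|_e\lesssim\kk(0)+\tc(0).
\]
This is the upper bound.

For the lower bound, $k_a\to0$ weakly as $|a|\to1$, so $\kk(0)\leq\|C_\varphi\|_e$. Consequently $\|T\|_e\lesssim\|C_\varphi\|_e$. If $Q$ has radius at most $\delta$, then $g_{Q,c}$ vanishes outside $\{|\varphi|>1-\delta\}$, and these sets decrease to the empty set as $\delta\to0$. Thus the unit vectors $g_{Q,c}/\|g_{Q,c}\|$ tend weakly to zero as the radius of $Q$ tends to zero. By \eqref{E:adjoint}, $\beta\,\tc(0)\leq\|T^*\|_e\lesssim\|C_\varphi\|_e$.
\end{proof}

If $\beta\geq d-1$ and $m=1$, Proposition \ref{P:large} gives $\tc(0)\lesssim\kk(0)$. This finishes the proof of Theorem \ref{T:threshold}(a).

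\section{Composition operators on larger spaces}

Although the kernel test does not imply boundedness on $\Hb$ when $\beta<d-1$, it does so on every larger space of the scale.

\begin{proposition}\label{P:larger}
If $\varphi$ satisfies \eqref{E:kernel_test} on $\Hb$, then $C_\varphi$ is bounded on $\mathcal{H}_\gamma$ for every $\gamma>\beta$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\gamma-\beta$. We use the same $m$ for both spaces, and a single integer $s>d$ with $s\geq(\gamma+1)m$. Constants may now depend on $\gamma$ and $\varphi(0)$. The objects attached to $\mathcal{H}_\gamma$ are
\[
\tilde A_a=(1-|a|^2)^{-\gamma/2}e_a^{\gamma+3s},\qquad d\tilde\sigma=(1-|z|^2)^\varepsilon d\sigma .
\]
In the notation of the proof of Lemma \ref{L:linearize}, formula \eqref{E:chain} gives
\[
(1-|z|^2)^m|R^m(\tilde A_a\circ\varphi)|\lesssim(1-|a|^2)^{-\gamma/2}|e|^{3s-\beta m}(X_m+\Pi).
\]
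By the Schwarz-Pick lemma,
\[
1-|z|^2\lesssim1-|\varphi(z)|^2=(1-|a|^2)\,\rho(a,\varphi)\,|e|^{-2}.
\]
Since $4s\geq2\beta m+2\varepsilon$, these estimates and \eqref{E:besov} give
\begin{align*}
\int\omega_a(\varphi)^{-1}\rho(a,\varphi)^{-\varepsilon}|R^m(\tilde A_a\circ\varphi)|^2d\tilde\sigma
&\lesssim(1-|a|^2)^{-\beta}\int(X_m^2+\Pi^2)\,d\lambda\\
&\lesssim\|C_\varphi k_a\|_{\Hb}^2 .
\end{align*}
Now apply Lemma \ref{L:dual} on $\mathcal{H}_\gamma$ to the operator $f\mapsto R^m(f\circ\varphi)$.
\end{proof}

\begin{remark}
For every $\varphi$, the set of $\beta$ for which $C_\varphi$ is bounded on $\Hb$ is therefore empty or a half-line. Its infimum is determined by the kernel test alone. The tent test is needed only to decide whether the endpoint belongs to the set, and only when that endpoint is less than $d-1$.
\end{remark}

\begin{remark}
Our constants depend on $d$. In contrast with Theorem \ref{T:Le}, we obtain neither an exact value for the norm nor a criterion on the ball of an infinite-dimensional Hilbert space.
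\end{remark}

\end{document}
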